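\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HLK}{\mathcal{HLK}}
\newcommand{\LK}{\mathcal{LK}}
\newcommand{\X}{\mathcal X}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Link}{\operatorname{Link}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\hofiber}{\operatorname{hofiber}}
\DeclareMathOperator*{\holim}{holim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title[Spectral sequences for string links in a manifold]{Convergence of the spectral sequences for string links in an arbitrary manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
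We determine when the Bousfield--Kan spectral sequences of the Munson--Voli\'c models for string links and homotopy string links converge. In a compact manifold of dimension at least four the homotopy spectral sequences always converge, while the cohomology spectral sequences in characteristic $p$ converge if and only if the fundamental group is a finite $p$-group. We also find the exact connectivity of the layers for homotopy string links in a cube. In the three-dimensional cube, their homotopy spectral sequence recovers the link-homotopy classes in degree zero, but fails to recover the fundamental group.
\end{abstract}

\maketitle
\tableofcontents
\parskip=4pt
\parindent=0cm

\section{Introduction}

Let $\HLK_m(N)$ and $\Emb_m(N)$ be the spaces of link maps and of embeddings of $m$ intervals, with fixed ends, in a compact connected $n$-manifold $N$. Let $\LK_m(N)$ be the space of such embeddings modulo immersions. Munson and Voli\'c \cite{MV} constructed cosimplicial models for the Taylor towers of these spaces, and hence homotopy and cohomology spectral sequences. Our purpose is to decide when these converge.

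The main theorems of \cite[Section 5.4]{MV} concern $N=I^n$ with $n\geq4$. They give convergence of both spectral sequences for $\LK_m$, and of the cohomology spectral sequence for $\HLK_m$. Three problems are left open there: other manifolds, the connectivity estimates needed for the homotopy spectral sequence of $\HLK_m$, and the dimension $n=3$. We prove the following.

\begin{itemize}
\item Let $n\geq4$, and take coefficients in a field of characteristic $p\geq 0$. The cohomology spectral sequence for $\HLK_m(N)$, or for $\Emb_m(N)$, converges to the cohomology of that space \emph{if and only if $\pi_1N$ is a finite $p$-group} (the trivial group if $p=0$). The one for $\LK_m(N)$ always converges (Theorem \ref{T:Cohomology}).
\item For homotopy string links in any $N$ and for $j>m$, the map $\Tot^j\to\Tot^{j-1}$ is $((j-1)(n-3)+1)$-connected. This is one more than the estimate for embeddings, and it is optimal in a cube when $m\geq2$ and $j\geq4$. All three homotopy spectral sequences converge for every $N$ with $n\geq4$ (Theorem \ref{T:Homotopy}).
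\item In every three-manifold, the homotopy spectral sequence for $\HLK_m$ converges in degree zero, and every component of the totalization contains a link. For $I^3$ these components are exactly the link-homotopy classes, but for $m\geq2$ the tower of fundamental groups never stabilizes (Theorem \ref{T:Classical}).
\item If $\partial N$ is connected and $m\geq2$, the hypothesis $n\geq4$ in the criterion above is also necessary (Corollary \ref{C:Criterion}).
\end{itemize}

The closest earlier results for general manifolds are those of Sinha \cite{Sinha}, who treats knots in simply connected manifolds, and of Weiss \cite{Weiss} on the homology of embedding spaces. In the $p$-group case we do not use a vanishing line for the given spectral sequence. Instead we combine a vanishing line for covering spaces with theorems of Bousfield \cite{Bousfield} and Dwyer \cite{Dwyer}, in the spirit of Shipley \cite{Shipley}. Link maps were studied in a stable range by Goodwillie and Munson \cite{GM} and by Klein and Williams \cite{KW}. In dimension three, the injectivity on components that we use is due to Cohen, Komendarczyk, Koytcheff and Shonkwiler \cite{CKKS}, and our surjectivity statement is an analog of Kosanovi\'c's for knots \cite{Kos}.

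The obstacle identified in \cite{MV} is that forgetting a point of a partial configuration is not a fibration. We get around it by enlarging the cube which forgets points to one which also drops constraints, and inducting on forests of constraints.

Sections \ref{S:Conventions} and \ref{S:Background} contain notation and background. Section \ref{S:Cubes} proves the connectivity estimate and shows that it is attained. The convergence theorems are in Section \ref{S:Convergence}, and Section \ref{S:Three} treats three-manifolds.

Some questions are not settled here.
\begin{itemize}
\item When $n=3$ and $\partial N$ is disconnected, Proposition \ref{P:ThreeCohomology} does not cover every position of the endpoints.
\item For $n=4$ we show that $\HLK_m(N)$ maps to its totalization by a homology equivalence, which is all that Theorem \ref{T:Cohomology} requires. We obtain a weak equivalence only for $n\geq5$.
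\item We do not study degeneration. For $\LK_m(I^n)$ with $n\geq 4$ it holds rationally \cite{ST}, whereas for knots in $I^3$ it fails modulo two \cite{MS}.
\end{itemize}

\section{Conventions and notation}\label{S:Conventions}

\textbullet\ \ $N$ is a compact connected smooth manifold of dimension $n\geq3$, and $\pi=\pi_1N$. We fix $2m$ distinct points of $\partial N$ as the ends of $m\geq1$ strands. A \emph{link map} is a map of the strands to $N$ under which different strands have disjoint images.

\textbullet\ \ A map is $k$-connected if all its homotopy fibers are $(k-1)$-connected. Totalizations are always homotopy invariant.

\textbullet\ \ $\Bbbk$ is a field of characteristic $p\geq0$, and cochains have coefficients in $\Bbbk$. A finite $0$-group means the trivial group.

\textbullet\ \ We put $[j]=\{0,\dots,j\}$ and
$$\kappa(v)=(v-1)(n-2)+1.$$

\textbullet\ \ Graphs are finite and simple. For a set $S$ of vertices and edges, $G-S$ is obtained by deleting them, along with all edges at deleted vertices. The complete multipartite graph with parts of sizes $s_1,\dots,s_m$ is $K_{\vec s}$, and $|\vec s|=\sum s_a$.

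\textbullet\ \ $E\to N$ denotes the identity when we discuss link maps, and the unit tangent bundle when we discuss embeddings. For a graph $G$ with vertex set $V$, let $C(G)\subset E^V$ consist of the tuples over the interior of $N$ in which adjacent vertices have different images in $N$.

\section{Cubical diagrams and cosimplicial models}\label{S:Background}

\subsection{Cubical diagrams}

A cube is \emph{$k$-cartesian} if the map from its initial vertex to the homotopy limit of the others is $k$-connected. It is \emph{$k$-cocartesian} if the dual map is $k$-connected. We use the following results of Goodwillie.

\begin{prop}[{\cite[1.6, 2.5, 2.6]{Goodwillie}}]\label{P:Goodwillie}\
\begin{enumerate}
\item Regard a cube $\mathcal Z$ as a map of cubes $\X\to\mathcal Y$. If $\mathcal Z$ and $\mathcal Y$ are $k$-cartesian, so is $\X$. If $\X$ is $k$-cartesian and $\mathcal Y$ is $(k+1)$-cartesian, then $\mathcal Z$ is $k$-cartesian.
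\end{enumerate}
Now let $\X$ be a $d$-cube, let $k_1\leq\dots\leq k_d\leq\infty$, and let $\sigma$ be the least value of $\sum k_{i_\alpha}$ over partitions $d=\sum i_\alpha$.
\begin{enumerate}\setcounter{enumi}{1}
\item If each $i$-face containing the initial vertex is $k_i$-cocartesian, then $\X$ is $(\sigma+1-d)$-cartesian.
\item If each $i$-face containing the terminal vertex is $k_i$-cartesian, then $\X$ is $(\sigma+d-1)$-cocartesian.
\end{enumerate}
\end{prop}

We will apply (2) to cubes of open inclusions satisfying $\X(R)\cap\X(R')=\X(R\cap R')$. For such a cube, the homotopy colimit of the nonterminal vertices is their union.

\begin{lemma}\label{L:Upset}
Let $\mathcal U$ be a nonempty upward closed family of vertices of a cube $\X$. If the face $\{R':R'\supset R\}$ is $k$-cartesian for every $R\notin\mathcal U$, then $\X(\emptyset)\to\holim_{\mathcal U}\X$ is $k$-connected.
\end{lemma}

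\begin{proof}
Adjoin the missing vertices one at a time, largest first. Adjoining $R$ changes the homotopy limit by a homotopy pullback of $\X(R)\to\holim_{R'\supsetneq R}\X(R')$.
\end{proof}

\subsection{Totalizations and spectral sequences}\label{S:Tot}

The codegeneracies of a cosimplicial space $X^\bullet$ form a $j$-cube with initial vertex $X^j$. If this cube is $k$-cartesian, then $\Tot^jX\to\Tot^{j-1}X$ is $(k-j)$-connected. In the based case the fiber is $\Omega^j$ of the total fiber of the cube, and the homotopy groups of the total fiber are the normalized groups $\mathsf N^j\pi_*X$.

The same holds for an $m$-cosimplicial space. Adjoining one multidegree $\vec s$ to a partial totalization gives a $(k-|\vec s|)$-connected map if the codegeneracy $|\vec s|$-cube is $k$-cartesian. The full totalization is that of the diagonal. See \cite[Section 4]{MV}.

Let $R(X)$ be the homotopy colimit of the simplicial cochain complex $C^*(X^\bullet)$, that is, its normalized direct sum total complex. Let $R_s(X)$ be the subcomplex formed by the columns $0,\dots,s$. The cohomology spectral sequence is the spectral sequence of this filtration, and it abuts to $H^*R(X)$.

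\begin{defin}
The cohomology spectral sequence \emph{converges} if the natural map $H^*R(X)\to H^*(\Tot X;\Bbbk)$ is an isomorphism. The homotopy spectral sequence \emph{converges in degree $i$} if the tower $\pi_i\Tot^jX$ is eventually constant with value $\pi_i\Tot X$, for every basepoint.
\end{defin}

\begin{thm}[{\cite[Section 3]{Bousfield}}]\label{T:Bousfield}
Suppose that every $X^s$ is simply connected, and that the normalized groups $\mathsf N^s\pi_tX$ and $\mathsf N^sH_t(X;\Z)$ vanish for $t<3s/2$. Then $C_*(\Tot X;\Z)\to\Tot C_*(X^\bullet;\Z)$ is a quasi-isomorphism, and the cohomology spectral sequence converges over every field.
\end{thm}

\begin{thm}[\cite{Dwyer}]\label{T:Dwyer}
Let $F\to Y\to B$ be a fibration of spaces with $\Bbbk$-homology of finite type. Suppose $B$ is connected and $\pi_1B$ acts nilpotently on each $H_i(F;\Bbbk)$. Then $C^*(Y)\otimes^{\mathbb L}_{C^*(B)}\Bbbk\to C^*(F)$ is a quasi-isomorphism.
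\end{thm}

The nilpotence hypothesis is automatic when $\pi_1B$ is a finite $p$-group.

\subsection{The models}\label{S:Models}

The $m$-cosimplicial space $HLK$ of \cite[Section 5.3]{MV} consists in multidegree $\vec s$ of the tuples $(x^a_l)$ in $N$, with $1\leq a\leq m$ and $0\leq l\leq s_a+1$, such that $x^a_0$ and $x^a_{s_a+1}$ are the ends of strand $a$, and $x^a_l\neq x^b_{l'}$ for $a\neq b$. Cofaces repeat a point and codegeneracies delete one. Its term in multidegree $\vec s$ is equivalent to $C(K_{\vec s})$, compatibly with deletions. We write $\Tot^{\vec s}$ for its partial totalizations, which are the stages of the Taylor multi-tower, and $HLK^\bullet$ for its diagonal.

The model $EK^\bullet$ for embeddings uses compactified configurations of $sm$ points with unit tangent vectors; see \cite[Section 4.5]{Sinha} and \cite[Sections 5.1 and 5.2]{MV}. Its totalization is the limit of the Taylor tower, and so is equivalent to $\Emb_m(N)$ for $n\geq4$ by \cite{GK,GW}.

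For a space $B$ with two marked points, let $P^\bullet(B)$, with $P^s(B)=B^s$, be the usual cosimplicial model of the space of paths between them. Its codegeneracy $j$-cubes are cartesian for $j\geq2$. We use three properties of $X=HLK$ and $X=EK$.

\begin{enumerate}
\item[(M1)] The codegeneracy $j$-cube is equivalent to $J\mapsto C(G-\bigcup_{l\in J}V_l)$. Here the vertices of $G$ form $j$ columns $V_1,\dots,V_j$, each with one vertex for each strand. The graph $G$ is $K_{(j,\dots,j)}$ for $HLK$ and is complete for $EK$.
\item[(M2)] There is a cosimplicial map $X^\bullet\to P^\bullet(E^m)$ which corresponds to the inclusion $C(G)\subset E^{jm}$. It is levelwise $(n-1)$-connected.
\item[(M3)] A link $L$ gives a cosimplicial map $ev_L\colon\Delta^\bullet\to X^\bullet$. Its value at $(t_1\leq\dots\leq t_s)$ depends only on the germs of the strands at the times $t_l$ and at the ends.
\end{enumerate}

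Suppose we are given a map $E^m\to B$ and a path $\gamma$ in $B$ between the marked points. We write $X_\gamma^\bullet$ for the levelwise homotopy pullback of
$$\Delta^\bullet\xrightarrow{\ \gamma\ }P^\bullet(B)\longleftarrow X^\bullet .$$
Thus $\Tot X_\gamma$ is the homotopy fiber over $\gamma$ of $\Tot X\to\Tot P(B)$. Taking $X=EK$, $B=E^m$, and $\gamma$ the unit derivative of a chosen embedding gives the model $LK^\bullet$ for $\LK_m(N)$.

\section{Cubes of partial configuration spaces}\label{S:Cubes}

\subsection{The connectivity estimate}

For a graph $G$ with vertex set $V$, let $\X_G$ be the $V$-cube $R\mapsto C(G-R)$, and let $\Phi(G)$ be its total fiber.

\begin{thm}\label{T:Graph}
If $G$ has $v\geq2$ vertices, then $\X_G$ is $\kappa(v)$-cartesian. If $G$ is not complete, then $\X_G$ is $(\kappa(v)+1)$-cartesian.
\end{thm}

Both parts will follow from an estimate for a larger cube. For a set $T$ of edges of $G$ containing no cycle, let $\X_{G,T}$ be the $(V\sqcup T)$-cube $S\mapsto C(G-S)$.

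\begin{prop}\label{P:Forest}
If $v\geq2$, then $\X_{G,T}$ is $\kappa(v)$-cartesian.
\end{prop}

\begin{proof}
We induct on the number of edges of $G$ outside $T$. Suppose first that some edge $e$ of $G$ joins different components of the forest $(V,T)$. Then $\X_{G,T\cup e}$ is the map of cubes
$$\X_{G,T}\longrightarrow\X_{G-e,T}.$$
The inductive hypothesis applies to $(G,T\cup e)$ and to $(G-e,T)$, so Proposition \ref{P:Goodwillie}(1) gives the claim.

Otherwise $G$ and $(V,T)$ have the same components. If there are at least two, choose vertices $u$ and $u'$ in different ones. Every square of $\X_{G,T}$ in the directions $u,u'$ is the product of two maps, hence cartesian. Therefore $\X_{G,T}$ is cartesian.

It remains to treat a spanning tree $T$. Consider the $T$-cube of open inclusions $D\mapsto C(G-D)$. For nonempty $T'\subset T$, the union of the spaces $C(G-D)$ with $D\subsetneq T'$ is the complement in $C(G-T')$ of the locus where the two ends of every edge of $T'$ have the same image. Since $T'$ has no cycle, this locus is a closed submanifold of codimension $n|T'|$, possibly empty. The $T'$-face is thus $(n|T'|-1)$-cocartesian. By Proposition \ref{P:Goodwillie}(2), the $T$-cube is $k$-cartesian for
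$$k=|T|(n-1)+1-|T|=\kappa(v).$$
Now add the vertex directions one at a time. Each vertex $u$ lies on an edge of $T$, and once $u$ is deleted, all maps in the direction of that edge are identities. So the face on which $u$ is deleted is cartesian, and by Proposition \ref{P:Goodwillie}(1) the estimate is preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Graph}]
The first assertion is the case $T=\emptyset$. Since $C(G)$ is connected, it also shows that the homotopy limit of the punctured cube is connected. So the second assertion says that $\Phi(G)$ is $\kappa(v)$-connected.

Let $u$ and $u'$ be nonadjacent, and let $H$ be the graph on $V$ with all edges except $uu'$. Every square of $\X_H$ in the directions $u,u'$ is the fiber product of two Fadell--Neuwirth fibrations over an ordinary configuration space. Hence $\Phi(H)$ is contractible. We pass from $H$ to $G$ by deleting edges. Each deletion induces a map $\Phi(H')\to\Phi(H'-e)$, which is $\kappa(v)$-connected by Proposition \ref{P:Forest} with $T=\{e\}$. Thus $\Phi(G)$ receives a $\kappa(v)$-connected map from a contractible space.
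\end{proof}

\subsection{The estimate is attained}\label{S:Sharp}

In this subsection $E=N=I^n$. Fix $*\in\partial I^n$. Let $Q^q$ be the space of tuples $(y_1,y_2;x_1,\dots,x_q)$ with $y_1,y_2$ interior points and $x_l\in I^n-\{y_1,y_2\}$. This is a cosimplicial space, whose cofaces repeat an $x_l$ or insert $*$ at either end. It is equivalent to $HLK^{(2,\bullet)}$ for $m=2$: push the $y_i$ into the interior, drop the conditions involving the ends of their strand, and slide the ends of the other strand together along the boundary.

Let $A^q\subset Q^q$ be defined by $y_1\neq y_2$. Choose a basepoint $(y_1^0,y_2^0;*,\dots,*)$ in $A^q$, and put
$$F^q=\hofiber(A^q\to Q^q).$$
Let $G^+$ be $K_{(2,q)}$ with the edge $e=y_1y_2$ added. Deleting $y_1$ or $y_2$ removes $e$, so the total fiber of $\X_{G^+,\{e\}}$ is that of the codegeneracy $q$-cube of $F^\bullet$. By Proposition \ref{P:Forest},
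\begin{equation}\label{E:F}
\mathsf N^q\pi_tF=0\qquad\text{for }t<\kappa(q+2)=n-1+q(n-2).
\end{equation}

For a based space $\Lambda$, let $M^\bullet(\Lambda)$ be the cosimplicial generalized Eilenberg--MacLane space associated to the shifted chains $C_{*-n+1}(P^\bullet(\Lambda);\Z)$. Thus $\mathsf N^q\pi_tM(\Lambda)=\widetilde H_{t-n+1}(\Lambda^{\wedge q})$.

\begin{lemma}\label{L:Detect}
Up to levelwise equivalence, there is a cosimplicial map $F^\bullet\to M^\bullet(\Omega S^{n-1})$ which sends $\mathsf N^q\pi_{\kappa(q+2)}F$ onto $\mathsf N^q\pi_{\kappa(q+2)}M\cong\Z$ for every $q\geq0$.
\end{lemma}

\begin{proof}
Let $W^q$ be the contractible space of paths in $Q^q$ starting at the basepoint, so that $F^q\subset W^q$ consists of the paths ending in $A^q$. Let $U^q\subset W^q$ consist of the paths at whose end the segment $[y_1,y_2]$ contains no $x_l$. The open sets $U^q$ and $F^q$ cover $W^q$. By excision, the reduced chains of $F^\bullet$ are equivalent, after a shift by one, to the chains of the pair $(U^\bullet,U^\bullet\cap F^\bullet)$.

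A path in $U^q$ determines for each $l$ a path in $\R^n-0$ from $*-y_1^0$ to $*-y_2^0$. Namely, follow $x_l-y_1$ along the given path, then follow $x_l-y$ as $y$ crosses the final segment, and then follow $x_l-y_2$ backwards. If $x_l$ stays at $*$, this path stays in a fixed open half-space. Let $\Lambda$ be the singular complex of the space of all paths in $\R^n-0$ with these ends, modulo the contractible subcomplex of paths in that half-space. Then $\Lambda\simeq\Omega S^{n-1}$. Recording also the final value of $y_2-y_1$, we get a cosimplicial map of singular complexes
$$(U^\bullet,U^\bullet\cap F^\bullet)\longrightarrow(\R^n,\R^n-0)\times P^\bullet(\Lambda).$$
Composing the induced map of chains with the Hurewicz map gives the required map.

To prove surjectivity, let $\mu\colon(D^n,S^{n-1})\to(U^q,U^q\cap F^q)$ move $y_2$ in a straight line to the points of a small disc about $y_1^0$, with everything else fixed. Choose a based map $S^{n-1}\to I^n-\{y^0_1,y^0_2\}$ of degree one about $y_1^0$ and degree zero about $y_2^0$. Letting each $x_l$ run through the adjoint family of loops gives a map $\Theta=(S^{n-2})^q\to\Omega A^q$. Concatenation with $\mu$ gives
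$$\Theta\times(D^n,S^{n-1})\longrightarrow(U^q,U^q\cap F^q).$$
The $l$th sphere of $\Theta$ generates $H_{n-2}$ of the $l$th copy of $\Lambda$, and $D^n$ generates $H_n(\R^n,\R^n-0)$. So the fundamental class of $\Theta\times S^{n-1}$ is sent to a generator of the group $\Z$ in the statement.

The restriction of $\Theta\times S^{n-1}\to F^q$ to $\Theta\times\mathrm{pt}$ is null-homotopic, since up to homotopy it factors through $\Omega A^q\to\Omega Q^q\to F^q$. The map therefore factors through $\Sigma^{n-1}\Theta_+$, which is a wedge of spheres. So the image of the fundamental class is spherical. The natural projection of a representing homotopy class to $\mathsf N^q$ still maps to a generator.
\end{proof}

\begin{prop}\label{P:Sharp}
For $N=I^n$ and $q\geq2$, the group $\pi_{\kappa(q+2)+1}\Phi(K_{(2,q)})$ is infinite.
\end{prop}

\begin{proof}
The squares of $\X_{G^+}$ in the directions $x_1,x_2$ are fiber products of fibrations, so $\Phi(G^+)$ is contractible. Hence the total fiber of $\X_{G^+,\{e\}}$ is $\Omega\Phi(K_{(2,q)})$. Now apply Lemma \ref{L:Detect}.
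\end{proof}

\section{Convergence of the Bousfield--Kan spectral sequences}\label{S:Convergence}

\subsection{The homotopy spectral sequences}

\begin{thm}\label{T:Homotopy}
Let $X^\bullet$ be $HLK^\bullet$, $EK^\bullet$ or $LK^\bullet$, and let $j\geq2$.
\begin{enumerate}
\item The map $\Tot^jX\to\Tot^{j-1}X$ is $(j-1)(n-3)$-connected. Hence the homotopy spectral sequence converges in all degrees if $n\geq4$.
\item If $X=HLK$ and $j>m$, the map is $((j-1)(n-3)+1)$-connected.
\item If $X=HLK$, $N=I^n$, $m\geq2$ and $j\geq4$, then its fiber over the unlink has an infinite homotopy group in degree $(j-1)(n-3)+1$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $G$ as in (M1), and let $\mathcal U$ be the family of sets of vertices containing a whole column. By cofinality, the homotopy limit of the punctured codegeneracy cube is $\holim_{\mathcal U}\X_G$. If $R\notin\mathcal U$, then $G-R$ has a vertex in every column, and so has at least $j$ vertices. By Theorem \ref{T:Graph} and Lemma \ref{L:Upset},
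\begin{equation}\label{E:Matching}
\text{the codegeneracy $j$-cube is $\kappa(j)$-cartesian.}
\end{equation}
The same is true for every $X_\gamma$, and in particular for $LK$, since the $j$-cubes of $P^\bullet(B)$ are cartesian. If $X=HLK$ and $j>m$, then $G-R$ contains two vertices of the same strand. It is therefore not complete, and the estimate improves by one. Since $\kappa(j)-j=(j-1)(n-3)$, this proves (1) and (2).

For (3), all terms of $HLK$ are simply connected, so their homotopy groups form $m$-cosimplicial abelian groups. By the Eilenberg--Zilber theorem, the normalized group of the diagonal in degree $j$ contains the normalized group of multidegree $(2,j-2,0,\dots,0)$ as a summand. The latter is $\pi_*\Phi(K_{(2,j-2)})$, and Proposition \ref{P:Sharp} applies.
\end{proof}

\subsection{The cohomology spectral sequences}

\begin{thm}\label{T:Cohomology}
Let $n\geq4$, and let $\Bbbk$ have characteristic $p\geq0$.
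\begin{enumerate}
\item The cohomology spectral sequence of $HLK^\bullet$ converges if and only if $\pi$ is a finite $p$-group. The same holds for $EK^\bullet$.
\item The cohomology spectral sequence of $LK^\bullet$ converges for every $N$.
\end{enumerate}
When they converge, the limits are the cohomology of $\HLK_m(N)$, $\Emb_m(N)$ and $\LK_m(N)$, respectively.
\end{thm}

We deduce this from four propositions. In them $X$ is $HLK$ or $EK$, and $\Pi=\pi^m=\pi_1(E^m)$.

\begin{prop}\label{P:Covers}
Let $n\geq4$, and let $E^m\to B$ be either the identity or the classifying map to $B\Pi$. Then every $X_\gamma^\bullet$ satisfies the hypotheses of Theorem \ref{T:Bousfield}.
\end{prop}

\begin{proof}
By (M2) every $X_\gamma^s$ is simply connected, and $X^0_\gamma$ is contractible. So the codegeneracy $1$-cube is $2$-cartesian. Put $k_1=2$ and $k_i=\kappa(i)$ for $i\geq2$. Then $k_i\geq3i/2$ for all $i$, and by \eqref{E:Matching} the codegeneracy $i$-cube is $k_i$-cartesian. This gives the condition on homotopy groups.

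The $i$-faces of the $s$-cube which contain its terminal vertex are copies of the $i$-cube. By Proposition \ref{P:Goodwillie}(3), the $s$-cube is $(\lceil3s/2\rceil+s-1)$-cocartesian. The reduced homology of its total cofiber in degree $s+t$ is $\mathsf N^sH_t(X_\gamma;\Z)$, which therefore vanishes for $t<3s/2$.
\end{proof}

\begin{prop}\label{P:Sufficient}
If $n\geq4$ and $\pi$ is a finite $p$-group, then the cohomology spectral sequence of $X^\bullet$ converges.
\end{prop}

\begin{proof}
Put $P^\bullet=P^\bullet(B\Pi)$, and let $\Gamma$ be a set of representatives of the finitely many classes of paths between the marked points. Then $\Tot P\simeq\Gamma$ and $\Tot X\simeq\coprod_{\gamma\in\Gamma}\Tot X_\gamma$.

Each $X^s$ has the homotopy type of a finite complex, since the diagonals are subcomplexes of a triangulation of $N^{sm}$. Up to homotopy $X_\gamma^s$ is a finite cover of $X^s$. So Theorem \ref{T:Dwyer} gives natural equivalences
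$$C^*(X^s)\otimes^{\mathbb L}_{C^*(P^s)}C^*(\Delta^s)\simeq C^*(X_\gamma^s).$$
Homotopy colimits of simplicial objects commute with derived tensor products, and hence with bar constructions. Therefore
$$R(X)\otimes^{\mathbb L}_{R(P)}R(\Delta)\simeq R(X_\gamma).$$
Here $R(\Delta)\simeq\Bbbk$. The complex $R(P)$ is the bar construction on $C^*(B\Pi)$. By Theorem \ref{T:Dwyer} for the path fibration, its cohomology is the algebra $\Bbbk^\Gamma$ of functions on $\Gamma$, in degree zero. The map $R(P)\to R(\Delta)$ is evaluation at $\gamma$.

It follows that $H^*R(X_\gamma)$ is the summand of $H^*R(X)$ cut out by the idempotent supported at $\gamma$. These finitely many idempotents sum to $1$, so
$$H^*R(X)\cong\prod_{\gamma\in\Gamma}H^*R(X_\gamma)\cong\prod_{\gamma\in\Gamma}H^*(\Tot X_\gamma)=H^*(\Tot X),$$
where the second isomorphism is Proposition \ref{P:Covers}. By naturality, the composite is the comparison map.
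\end{proof}

For the converse we use that classes of degree zero have finite type; compare \cite{BCKS}.

\begin{lemma}\label{L:FiniteType}
Let $A_0,\dots,A_s$ be disjoint closed intervals in $(0,1)$. Let $L_J$, for $J\subset[s]$, be links such that $L_J$ and $L_{J\cup i}$ agree at all times outside $A_i$. If a function $u$ on $\pi_0\Tot X$ comes from $H^0R_s(X)$, then
$$\sum_{J\subset[s]}(-1)^{|J|}u(L_J)=0.$$
\end{lemma}

\begin{proof}
The value $u(L)$ is obtained by pulling back along $ev_L$ to $H^0R_s(\Delta)=\Bbbk$. The open sets $O_i^q=\{t\in\Delta^q:t_l\notin A_i\text{ for all }l\}$ form cosimplicial subspaces of $\Delta^\bullet$, and they cover $\Delta^q$ for $q\leq s$. So we may compute $H^0R_s(\Delta)$ using only singular simplices which lie in some $O^q_i$. On such a simplex the terms for $J$ and $J\cup i$ cancel, by (M3).
\end{proof}

\begin{prop}\label{P:Necessary}
Let $n\geq3$. If $H^0R(X)\to H^0(\Tot X;\Bbbk)$ is onto, then $\pi$ is a finite $p$-group.
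\end{prop}

\begin{proof}
Fix an embedded link $L$. A point of $\Tot X$ determines a path class for the first strand. Let $u$ be $1$ where this class is that of $L$, and $0$ elsewhere. By hypothesis $u$ comes from $H^0R_s(X)$ for some $s$.

Given $g_0,\dots,g_s\in\pi$, choose intervals $A_0<\dots<A_s$. Let $L_J$ be obtained by inserting a loop representing $g_i$ into the first strand during $A_i$, for each $i\in J$. By general position the detours can be chosen so that every $L_J$ is embedded. The class of the first strand is multiplied by $\prod_{i\in J}g_i$. So Lemma \ref{L:FiniteType} says that the coefficient of $1$ in $(1-g_0)\cdots(1-g_s)\in\Bbbk[\pi]$ is zero.

These products span $\mathfrak I^{s+1}$, where $\mathfrak I$ is the augmentation ideal. An ideal on which the coefficient of $1$ vanishes is zero, so $\mathfrak I$ is nilpotent. Its last nonzero power consists of $\pi$-invariant elements, which forces $\pi$ to be finite. If some $g\in\pi$ had prime order $\ell\neq p$, then $1-\ell^{-1}\sum_{i<\ell} g^i$ would be a nonzero idempotent in $\mathfrak I$. Hence $\pi$ is a $p$-group.
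\end{proof}

It remains to identify the limit for link maps. This uses the standard general position argument, as in \cite{Weiss} for embeddings.

\begin{prop}\label{P:Evaluation}
The map $\HLK_m(N)\to\Tot HLK$ is an integral homology equivalence for $n\geq4$, and a weak equivalence for $n\geq5$.
\end{prop}

\begin{proof}
Both spaces map to the space $\mathcal M$ of all maps of the strands with the given ends. It suffices to compare the homotopy fibers over each $\gamma\in\mathcal M$.

Let $K$ be obtained from the strands by removing finitely many open gaps. Let $O(K)\subset\mathcal M$ be the open set of maps which restrict to link maps on $K$, and let $\mathcal F(K)$ be the homotopy fiber of $O(K)\to\mathcal M$ over $\gamma$. Restriction of maps is a fibration, so $\mathcal F(K)$ is also the homotopy fiber of $\Link(K,N)\to\Map(K,N)$. By the equivalence of diagrams in \cite[Section 5.3]{MV}, the Taylor multi-towers of $\mathcal F$ and $C_*\mathcal F$ have limits $\Tot HLK_\gamma$ and $\Tot C_*(HLK^\bullet_\gamma)$, where $B=N^m$.

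Fix any gaps in all strands but one, and choose gaps $A_0,\dots,A_j$ in the remaining strand. Let $K_S$ be the result of also removing the $A_i$ with $i\in S$. Then $O(K_S)\cap O(K_{S'})=O(K_{S\cap S'})$. A map in $O(K_{[j]})$ lies in no $O(K_S)$ with $S\neq[j]$ exactly when each of the $j+1$ arcs $A_i$ meets one of the other punctured strands. These arcs can be perturbed independently, so this is avoided in generic families of dimension less than $(j+1)(n-2)$. Hence the cube $S\mapsto O(K_S)$ is $((j+1)(n-2)-1)$-cocartesian, and so is its pullback $S\mapsto\mathcal F(K_S)$.

The cube of chain complexes $C_*\mathcal F(K_S)$ is therefore $(j+1)(n-3)$-cartesian. So for $n\geq4$ the tower of $C_*\mathcal F$ converges in each variable separately. Since homotopy limits commute, the multi-tower converges. By Proposition \ref{P:Covers} its limit is $C_*(\Tot HLK_\gamma)$, which proves the first claim. For the second, Proposition \ref{P:Goodwillie}(2) shows that the cube $\mathcal F(K_S)$ is itself $((j+1)(n-4)+1)$-cartesian, and the same argument applies.
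\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Cohomology}]
Part (1) is Propositions \ref{P:Sufficient} and \ref{P:Necessary}. Part (2) is Proposition \ref{P:Covers} with $B=E^m$. The limits are identified by Proposition \ref{P:Evaluation} and by \cite{GK,GW}.
\end{proof}

\section{The case of three-manifolds}\label{S:Three}

When $n=3$, the estimate in Theorem \ref{T:Homotopy}(1) gives only surjectivity on components. The extra degree in Theorem \ref{T:Graph} gives convergence in degree zero.

\begin{thm}\label{T:Classical}
Let $n=3$ and $X=HLK$.
\begin{enumerate}
\item The maps from $\pi_0\Tot X$ to $\pi_0\Tot^jX$ for $j\geq m$, and to $\pi_0\Tot^{(1,\dots,1)}$, are bijections.
\item The map $\pi_0\HLK_m(N)\to\pi_0\Tot X$ is surjective. For $N=I^3$ it is bijective.
\item For $N=I^3$ and $m\geq2$, the tower $\pi_1\Tot^jX$ based at the unlink is not eventually constant, and $\pi_1\Tot X$ is uncountable. In particular this group is not $\pi_1\HLK_m(I^3)$.
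\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{T:Homotopy}(2), the maps above the $m$th stage are $1$-connected. If some entry of $\vec s$ is at least $2$, then $K_{\vec s}$ is not complete. So by Theorem \ref{T:Graph}, adjoining such a multidegree also gives a $1$-connected map. A tower of $1$-connected maps is bijective on $\pi_0$ and surjective on $\pi_1$, so no $\lim^1$ term contributes to the components of its limit.

(2) We show by induction on $m$ that every component of $\Tot^{(1,\dots,1)}$ contains a link. For $m=1$ this stage is the path space. In general it is the homotopy limit of the spaces of link maps with one or both of two chosen gaps removed from each strand \cite[Section 5.3]{MV}. Forget the last strand. By induction and general position, it is enough to consider the homotopy fiber over an embedded link $L$ with $m-1$ strands.

For a set $S$ of gaps, let $W_S$ be the complement in $N$ of what remains of $L$. Let $\mathcal U$ be the family of those $S$ which contain a gap of every strand. In our diagram each strand has at most one arc not attached to the boundary, so the spaces of punctured link maps are ordinary configuration spaces up to homotopy. Moreover, $W_S$ is equivalent to the complement of the midpoints of the free arcs. By the Fadell--Neuwirth theorem, the homotopy fiber at each vertex of the diagram is therefore the space of maps of the punctured last strand to $W_S$. So the fiber over $L$ is the space of paths in $\holim_{\mathcal U}W_S$ between the ends of the last strand.

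The edges of the cube $S\mapsto W_S$ are $1$-connected, since an arc has codimension two. Its faces of dimension at least two are cocartesian, since the gaps are disjoint. By Proposition \ref{P:Goodwillie}(2) every face of positive dimension is $1$-cartesian. By Lemma \ref{L:Upset}, the map $N-L\to\holim_{\mathcal U}W_S$ is $1$-connected. So every path in question is homotopic to a path in $N-L$, which supplies the last strand.

For $N=I^3$, the map $\pi_0\HLK_m(I^3)\to\pi_0\Tot^{(1,\dots,1)}$ is injective by \cite{CKKS}.

(3) Confining the other strands to disjoint boxes shows that the model for two strands is a homotopy retract of the model for $m$ strands. So assume $m=2$. We use the notation of Section \ref{S:Sharp}.

Compose the map of Lemma \ref{L:Detect} with the map induced by $\Omega S^2\to K(\Z,1)$. Each layer of the totalization tower of $M^\bullet(K(\Z,1))$ is a $K(\Z,2)$, so the $j$th stage has $\pi_2\cong\Z^{j+1}$. By \eqref{E:F} the layers for $F^\bullet$ are simply connected, and by Lemma \ref{L:Detect} the maps of layers are onto on $\pi_2$. By induction on $j$, the group $\pi_2\Tot^jF$ maps onto $\Z^{j+1}$.

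The codegeneracy $q$-cubes of $A^\bullet$ are cartesian for $q\geq2$. So the finitely generated group $\pi_2\Tot^jA$ is independent of $j\geq1$. The exact sequence
$$\pi_3\Tot^jQ\longrightarrow\pi_2\Tot^jF\longrightarrow\pi_2\Tot^jA$$
shows that the rank of $\pi_3\Tot^jQ$ tends to infinity.

For $j\geq1$ we have $\Tot^{(1,j)}\simeq\Omega^2S^2$, and there is a fibration sequence
$$\Omega^2\hofiber\big(\Tot^jQ\to\Omega S^2\times\Omega S^2\big)\longrightarrow\Tot^{(2,j)}\longrightarrow\Omega^2S^2 .$$
The basepoint of $\Tot^jQ$ does not matter, as this space is connected. Hence the polycyclic groups $\pi_1\Tot^{(2,j)}$ have unbounded Hirsch length.

As in (1), $\pi_1\Tot X\to\pi_1\Tot^{(2,j)}$ is onto. This map factors through $\pi_1\Tot^{j+2}X$, because the diagonal of a $(2,j)$-coskeleton has cartesian codegeneracy cubes above degree $j+2$, by Lemma \ref{L:Upset}. So the polycyclic groups $\pi_1\Tot^jX$ also have unbounded Hirsch length. They form a tower of surjections for $j\geq2$, so their inverse limit is uncountable, and $\pi_1\Tot X$ maps onto it. On the other hand, $\HLK_m(I^3)$ is an open subset of a separable convex space of maps, so its fundamental group is countable.
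\end{proof}

\begin{prop}\label{P:ThreeCohomology}
Let $n=3$. Suppose there are two strands, each of which has both its ends on one component of $\partial N$. Then the cohomology spectral sequences of $HLK^\bullet$ and $EK^\bullet$ do not converge over any field.
\end{prop}

\begin{proof}
Choose an embedded link $L$ in which those strands, say $L_1$ and $L_2$, lie in a collar of $\partial N$. Given $s$, form $L_J$ as in Proposition \ref{P:Necessary}, now inserting the same meridian of $L_2$ into $L_1$ during each $A_i$ with $i\in J$. We claim that for $J\neq\emptyset$ the link $L_J$ is not in the component of $L$ in $\Tot X$. By Lemma \ref{L:FiniteType}, the characteristic function of that component then comes from no $H^0R_s(X)$.

Both totalizations map to the stage $\Tot^{(1,1)}$ for link maps of the two strands. This stage fibers over the product of their path spaces. The set of components of the fiber is $\pi_3(N^2,C(K_{(1,1)}))$. Counting intersections with the lifts of the diagonal to the universal cover identifies this with the free abelian group on $\pi$. The link $L_J$, with the crossing changes which undo its meridians, represents $\pm|J|$ times a basis element.

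Since $L_1$ and $L_2$ lie in a collar, the maps $\pi_2(N-L_i)\to\pi_2N$ are onto. So every loop in either path space lifts, up to homotopy, to a loop of two-strand link maps. The fibration is thus onto on $\pi_1$, and only the trivial component of the fiber lies in the component of $L$. This proves the claim.
\end{proof}

Together with Theorem \ref{T:Cohomology}, this gives the following.

\begin{cor}\label{C:Criterion}
Let $\partial N$ be connected, $n\geq3$ and $m\geq2$. The cohomology spectral sequence of $HLK^\bullet$, or of $EK^\bullet$, converges over a field of characteristic $p$ if and only if $n\geq4$ and $\pi_1N$ is a finite $p$-group.
\end{cor}

\end{document}
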